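\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pos}{\operatorname{pos}}
\renewcommand{\qedsymbol}{Q.E.D.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title[The $L_p$-Minkowski problem on great subspheres]{The $L_p$-Minkowski problem for $0<p<1$ in $\R^3$, and the optimal support condition in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0<p<1$, we characterize the $L_p$ surface area measures of convex bodies in $\R^3$. In every dimension, we determine the closed subsets of the sphere for which all, some or none of the measures with that support are $L_p$ surface area measures.
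\end{abstract}

\maketitle

\section{Introduction}

Our general reference on convex bodies is Schneider \cite{SCH}. Let $\mathcal K_0^n$, $n\geq2$, be the family of compact convex sets in $\R^n$ that have interior points and contain the origin $o$, possibly on the boundary. For $K\in\mathcal K_0^n$, the symbols $V(K)$, $h_K$ and $S_K$ stand for the volume, the support function and the surface area measure. The $m$-dimensional Hausdorff measure is $\HH^m$, and $\nu_K(x)$ is the exterior unit normal, defined at $\HH^{n-1}$ almost all $x\in\partial K$. We write $\pos X$ for the set of finite linear combinations of elements of $X$ with non-negative coefficients.

By Minkowski's theorem, the measures $S_K$ are exactly the finite Borel measures on $S^{n-1}$ whose barycenter is $o$ and whose support spans $\R^n$. The corresponding question for Lutwak's \cite{LUT} $L_p$ surface area measure
$$
dS_{K,p}=h_K^{1-p}\,dS_K
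$$
reads as follows.\\

\noindent\textbf{$L_p$-Minkowski problem:} Which finite Borel measures $\mu$ on $S^{n-1}$ satisfy $\mu=S_{K,p}$ for some $K\in\mathcal K_0^n$?\\

Throughout the paper $p\in(0,1)$, and we call such a measure \emph{solvable}. The planar case was settled by B\"or\"oczky, Trinh \cite{BoT}, and independently by Chen, Li, Zhu \cite{CLZ}.

\begin{theorem}[B\"or\"oczky, Trinh; Chen, Li, Zhu]
\label{planar}
A non-zero finite Borel measure on $S^1$ fails to be solvable exactly when its support is an antipodal pair.
\end{theorem}

In any dimension, a measure whose support spans $\R^n$ is solvable according to \cite{CLZ}. Bianchi, B\"or\"oczky, Colesanti, Yang \cite{BBCY} weakened this hypothesis.

\begin{theorem}[Chen, Li, Zhu; Bianchi, B\"or\"oczky, Colesanti, Yang]
\label{known}
Let $\mu$ be a non-zero finite Borel measure on $S^{n-1}$. If $\pos\supp\mu$ is not a proper linear subspace of $\R^n$, then $\mu$ is solvable. If $\supp\mu$ is an antipodal pair, then $\mu$ is not solvable.
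\end{theorem}

What remains is the case when $L=\pos\supp\mu$ is a linear subspace of dimension $k$ with $2\leq k\leq n-1$. It was conjectured in \cite{BBCY} that all these measures are solvable. Saroglou \cite{Sar} showed that the uniform measure on $L\cap S^{n-1}$ is not, and suggested that the conjecture should still hold for measures of finite support. B\"or\"oczky, Saroglou \cite{BoS} proved that some solvable measure on $L\cap S^{n-1}$ has a density bounded away from zero if and only if $2k>n+2-p$.

Our first result extends Theorem~\ref{planar} to all dimensions as far as the support can decide the question. In particular, no further support can be added to either part of Theorem~\ref{known}.

\begin{theorem}
\label{supports}
Let $p\in(0,1)$ and $n\geq 2$, and let $\Sigma\subset S^{n-1}$ be non-empty and closed.
\begin{enumerate}
\item[(i)] Every finite Borel measure with support $\Sigma$ is solvable if and only if $\pos\Sigma$ is not a proper linear subspace of $\R^n$.
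\item[(ii)] Some finite Borel measure with support $\Sigma$ is solvable if and only if $\Sigma$ is not an antipodal pair.
\end{enumerate}
\end{theorem}
\noindent{\bf Remark } Thus the suggestion of \cite{Sar} fails for every finite support not covered by Theorem~\ref{known}. For instance, equal masses at the vertices of a regular simplex inscribed in $L\cap S^{n-1}$ never form a solvable measure (see Proposition~\ref{robust}).\\

Our second result is a necessary and sufficient condition for $k=2$, the only case left in $\R^3$. It is an inequality between the mass of $\mu$ at a point $e$ and two numbers attached to the open semicircles joining $e$ and $-e$. These numbers are produced by the following recursion, where $n\geq 3$.

Let $\mathcal M$ be the family of non-zero Borel measures $\lambda$ on $\R$ with $\int(1+|s|^p)\,d\lambda(s)<\infty$, and set $s_\lambda=\inf\supp\lambda\geq-\infty$. If $f:\R\to[0,1]$ is non-decreasing and integrable on $(-\infty,0]$, then let
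$$
P_\lambda f(s)=r+\int_{-\infty}^s f,\quad\text{where $r\geq0$ is minimal such that }\int_\R(P_\lambda f)^{p-1}\,d\lambda\leq1.
$$
Here $0^{p-1}=\infty$. The minimum exists by monotone convergence, and the last integral equals $1$ if $r>0$. Starting from $f_0=0$, we define
\begin{equation}
\label{recursion}
h_j=P_\lambda f_j,\qquad
f_{j+1}(s)=\begin{cases}
\left(1-\int_{(s,\infty)}h_j^{p-1}\,d\lambda\right)^{\frac1{n-1}}&\text{if }s\geq s_\lambda,\\
0&\text{if }s<s_\lambda,
\end{cases}
\end{equation}
and
$$
W(\lambda)=\sup_j c(h_j),\quad\text{where }c(h)=\lim_{s\to\infty}(h(s)-s).
$$
If some $f_j$ is not integrable on $(-\infty,0]$, then we set $W(\lambda)=\infty$. We will see that $c(h_j)$ is non-decreasing in $j$, and that $W(\lambda)>-\infty$. For a point mass, we have $W(a\delta_s)=a^{\frac1{1-p}}-s$.

Now let $L=\pos\supp\mu$ be a two-dimensional linear subspace. For a unit vector $e\in L$, choose a unit vector $v\in L$ orthogonal to $e$, and define $\mu_e^+,\mu_e^-\in\mathcal M$ by
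$$
\int_\R\psi\,d\mu_e^\pm=\int_{\{\pm\langle u,v\rangle>0\}}\psi\left(\frac{\langle u,e\rangle}{|\langle u,v\rangle|}\right)|\langle u,v\rangle|^p\,d\mu(u)
$$
for Borel functions $\psi\geq 0$. Replacing $v$ by $-v$ only interchanges the two measures.

\begin{theorem}
\label{circle}
Let $p\in(0,1)$ and $n\geq3$, and let $\mu$ be a finite Borel measure on $S^{n-1}$ such that $L=\pos\supp\mu$ is a two-dimensional linear subspace. Then $\mu$ is solvable if and only if there exist $e\in L\cap S^{n-1}$ and $t>0$ such that
\begin{equation}
\label{criterion}
\mu(\{-e\})=0\quad\text{and}\quad W(t\mu_e^+)+W(t\mu_e^-)\leq\frac{t\,\mu(\{e\})}{n-1}.
\end{equation}
In this case there is a solution of the form
\begin{equation}
\label{wedge}
K=\{x+y:\ x\in M,\ y\in\langle x,e\rangle Q\},
\end{equation}
where $Q$ is a ball in $L^\bot$ centered at $o$, and $M$ is a convex body in $L$ satisfying $o\in M$, $h_M(-e)=0$ and $\supp S_M\subset\supp\mu\cup\{-e\}$.
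\end{theorem}
\noindent{\bf Remark } Each step of (\ref{recursion}) bounds $W$ from below, while Proposition~\ref{Wmin} expresses $W$ as a minimum, and so provides upper bounds. Hence (\ref{criterion}) can be used to prove both existence and non-existence.\\

Together with Theorem~\ref{known}, this solves the problem in $\R^3$.

\begin{coro}
\label{three}
For $p\in(0,1)$, a non-zero finite Borel measure $\mu$ on $S^2$ is solvable if and only if either $\pos\supp\mu$ is neither a line nor a plane, or it is a plane and (\ref{criterion}) holds with $n=3$ for some unit vector $e$ in that plane and some $t>0$.
\end{coro}

Here are two situations in which the answer takes a closed form.

\begin{coro}
\label{atom}
A measure $\mu$ as in Theorem~\ref{circle} can be made solvable by adding a point mass on $L\cap S^{n-1}$ if and only if some $e\in L\cap S^{n-1}$ satisfies $\mu(\{-e\})=0$ and, for both signs,
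\begin{equation}
\label{Dini}
\int_{-\infty}^0\mu_e^\pm\big((-\infty,s]\big)^{\frac1{n-1}}\,ds<\infty.
\end{equation}
\end{coro}

\begin{example}
\label{triangle}
Let $n\geq3$ and $\tau\geq1$, and let $u_0,u_1,u_2\in S^{n-1}$ satisfy $u_0+u_1+u_2=o$. Then $\tau\delta_{u_0}+\delta_{u_1}+\delta_{u_2}$ is solvable if and only if
$$
\tau\geq\tau_*=\frac{(n-1)\,2^{1-p}}{p^p(1-p)^{1-p}}.
$$
\end{example}

For $n\geq4$ and $3\leq k\leq n-1$, we do not obtain a criterion for an individual measure. Theorem~\ref{supports} shows that solvable and unsolvable measures both occur on each such support, but the proof of Theorem~\ref{circle} depends on the ordering of a semicircle.

Theorem~\ref{supports} is proved in Section~\ref{secsupports}. The main step is a sharp inequality for the areas of facets with positively dependent normals (Proposition~\ref{facets}), which we derive from a theorem of Ball \cite{Ball}. Section~\ref{secW} studies $W$ by a variant of the classical method of monotone iteration and upper solutions, in which the derivatives, rather than the functions, are compared. Theorem~\ref{circle} and its consequences are proved in Section~\ref{seccircle}. The idea of exploiting the barycenter of $S_K$ in this problem is due to Saroglou \cite{Sar}. Bodies of the form (\ref{wedge}), and limiting arguments leading to $L_p$ surface area measures with lower dimensional support, appear in B\"or\"oczky, Saroglou \cite{BoS}.

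\section{Preliminary statements}

We recall that $nV(K)=\int h_K^p\,dS_{K,p}$, and that $S_{K,p}$ is weakly continuous in $K$, because so is $S_K$. For $w\in\R^n\setminus\{o\}$, let $[w]=\|w\|^p\delta_{w/\|w\|}$, and let $[o]$ be the zero measure. A linear map $A:\R^n\to\R^n$, possibly singular, acts on finite measures on $S^{n-1}$ by
$$
A\cdot\mu=\int_{S^{n-1}}[Au]\,d\mu(u).
$$
Equivalently, $\int\psi\,d(A\cdot\mu)=\int\psi(Au)\,d\mu(u)$ for every continuous positively $p$-homogeneous $\psi$ on $\R^n$. Hence $A\cdot[w]=[Aw]$, and $A\cdot\mu$ is weakly continuous in the pair $(A,\mu)$.

\begin{lemma}
\label{linear}
If $K\in\mathcal K_0^n$ and $\Phi\in{\rm GL}(n)$, then $S_{\Phi K,p}=|\det\Phi|\,(\Phi^{-T}\cdot S_{K,p})$. In particular, solvability is preserved by positive multiples and by the action of ${\rm GL}(n)$.
\end{lemma}
\begin{proof}
For continuous positively $1$-homogeneous $g$, we have $\int g\,dS_{\Phi K}=|\det\Phi|\int g(\Phi^{-T}u)\,dS_K(u)$. This is immediate for polytopes, and follows in general by approximation. It remains to take $g=\psi\,h_{\Phi K}^{1-p}$ with $\psi$ as above, and to use $h_{\Phi K}(\Phi^{-T}u)=h_K(u)$. For $a>0$, we get $S_{aK,p}=a^{n-p}S_{K,p}$.
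\end{proof}

Let $L$ be a linear subspace of dimension $k$, $2\leq k\leq n-1$, and let $M$ be the orthogonal projection of $K\in\mathcal K_0^n$ onto $L$. The boundary, the normals and the surface area measure of $M$ are understood within $L$. A vector of $L$ is an exterior normal at a point of $K$ if and only if it is an exterior normal to $M$ at the projection of that point. Thus Fubini's theorem on $\partial M+L^\bot$ gives
\begin{equation}
\label{fibre}
S_{K,p}(\omega)=\int_{\nu_M^{-1}(\omega)}h_M(\nu_M(x))^{1-p}\,G(x)\,d\HH^{k-1}(x),\qquad G(x)=\HH^{n-k}\big(K\cap(x+L^\bot)\big),
\end{equation}
for Borel sets $\omega\subset L\cap S^{n-1}$.

Suppose that $M$ is a convex body in $L$ with $o\in M$ and $h_M(-e)=0$, and that $K$ is given by (\ref{wedge}). Then $G(x)=\HH^{n-k}(Q)\langle x,e\rangle^{n-k}$. Moreover, $K$ is the intersection of $M+L^\bot$ and a convex cone with apex $o$. As $\langle x,\nu_K(x)\rangle=0$ on the boundary of the cone, $S_{K,p}$ is concentrated on $L$.

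For the converse direction we need the following lemma, whose first part is taken from \cite{Sar} and \cite[Lemma~2.1]{BoS}.

\begin{lemma}
\label{structure}
If $\mu=S_{K,p}$ is concentrated on $L$, then $K=C\cap(M+L^\bot)$ for a closed convex cone $C$ with apex $o$. In addition, $w=\int u\,h_K(u)^{p-1}\,d\mu(u)$ is a non-zero vector of $L$, and $h_K(-w)=0$.
\end{lemma}
\begin{proof}
The body $K$ is the intersection of its supporting halfspaces with normals in $\supp S_K$, and $h_K$ vanishes on $(\supp S_K)\setminus L$. The halfspaces with normals in the latter set define $C$. Since the barycenter of $S_K$ is $o$, we have
$$
w=\int_{\{h_K>0\}}u\,dS_K(u)=-\int_{\{h_K=0\}}u\,dS_K(u).
$$
Here $S_K(\{h_K=0\})>0$, as $S_K$ is not concentrated on $L$. Therefore $\langle x,w\rangle>0$ for $x\in{\rm int}\,K$.
\end{proof}

We also use the following theorem of Ball \cite{Ball}; see \cite[Section~2.5]{BGVV} for functions that are not even. If $\varphi:\R^2\to(0,\infty)$ is log-concave and integrable, then
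\begin{equation}
\label{Ballnorm}
x\mapsto\left(\int_0^\infty r\varphi(rx)\,dr\right)^{-1/2}\quad\text{is convex on }\R^2.
\end{equation}
Allowing the value $\infty$, this remains true for every upper semicontinuous log-concave probability density $\varphi$ with compact support. Indeed, such a $\varphi$ is the decreasing pointwise limit of the positive, integrable and log-concave functions $x\mapsto\sup_z\varphi(z)\exp(-j\|x-z\|)$, $j\geq 1$.

\section{Proof of Theorem~\ref{supports}}
\label{secsupports}

For $K\in\mathcal K_0^n$ and $w\neq o$, we consider the non-negative affine function $y_w$ on $K$, the face on which it vanishes, and its geometric mean:
$$
y_w(x)=h_K(w)-\langle x,w\rangle,\qquad F_w=\{x\in K:\,y_w(x)=0\},\qquad b(w)=\exp\left(\frac1{V(K)}\int_K\log y_w\right).
$$
Note that $0<b(w)<\infty$.

\begin{lemma}
\label{pair}
For any $w,w'\neq o$, we have
$$
\frac1{V(K)\|w\|}\int_{F_w}y_{w'}\,d\HH^{n-1}\leq\frac{b(w')}{b(w)}.
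$$
\end{lemma}
\begin{proof}
Denote the left hand side by $B$. It is continuous in $w'$, while $b$ is upper semicontinuous by Fatou's lemma. So we may assume that $w$ and $w'$ are linearly independent, and also that $B>0$.

If $X$ is uniformly distributed in $K$, then $(y_w(X),y_{w'}(X))$ has the density
$$
\varphi(\alpha,\beta)=\frac{\HH^{n-2}(\{x\in K:\,y_w(x)=\alpha,\ y_{w'}(x)=\beta\})}{V(K)\,\|w\wedge w'\|},
$$
which is upper semicontinuous, and is log-concave by the Brunn-Minkowski inequality. The ratio $y_w(X)/y_{w'}(X)$ has the density
$$
q(s)=\int_0^\infty r\varphi(sr,r)\,dr,\qquad s\geq0.
$$
The projection of $w'$ onto $w^\bot$ has length $\|w\wedge w'\|/\|w\|$, and hence $q(0)=B$ by Fubini's theorem in $F_w$.

We compare $q$ with the probability density $q_0(s)=B(1+Bs)^{-2}$ on $[0,\infty)$. By (\ref{Ballnorm}), the function $q^{-1/2}-q_0^{-1/2}$ is convex, and it vanishes at $0$. Thus there is $s_0\in[0,\infty]$ such that $q\geq q_0$ on $(0,s_0)$ and $q\leq q_0$ on $(s_0,\infty)$. If $s_0\in\{0,\infty\}$, then $q=q_0$ almost everywhere, and otherwise $(\log s-\log s_0)(q(s)-q_0(s))\leq0$ for all $s>0$. In both cases,
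$$
\log\frac{b(w)}{b(w')}=\int_0^\infty q(s)\log s\,ds\leq\int_0^\infty q_0(s)\log s\,ds=-\log B,
$$
as required.
\end{proof}

\begin{prop}
\label{facets}
Let $w_0,\ldots,w_d$ be non-zero vectors whose sum is $o$. If $H=\sum_{i=0}^dh_K(w_i)$ and $a_i=\HH^{n-1}(F_{w_i})/\|w_i\|$, then
$$
\sum_{i=0}^d\frac{V(K)}{V(K)+Ha_i}\geq1.
$$
\end{prop}
\begin{proof}
We have $\sum_jy_{w_j}=H$ on $K$, and so $\sum_{j\neq i}y_{w_j}=H$ on $F_{w_i}$. Integrating over $F_{w_i}$, we obtain from Lemma~\ref{pair} that
$$
1+\frac{Ha_i}{V(K)}\leq\frac{b(w_0)+\ldots+b(w_d)}{b(w_i)}.
$$
Now take reciprocals, and sum over $i$.
\end{proof}
\noindent{\bf Remark } Equality holds if $K$ is a simplex and $w_0,\ldots,w_n$ are exterior normals of its facets. The case $d=1$ follows from the Brunn-Minkowski inequality; see B\"or\"oczky, Heged\H{u}s \cite{BoH} for optimal results on the cone volumes of two parallel facets.

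\begin{coro}
\label{block}
Let $w_0,\ldots,w_d\in\R^n$ have sum $o$. If $K\in\mathcal K_0^n$ satisfies $S_{K,p}\geq[w_i]$ for every $i$, then
$$
\sum_{i=0}^dh_K(w_i)^p\leq d\cdot V(K).
$$
\end{coro}
\begin{proof}
Omitting zero vectors, we may assume that $d\geq 1$ and that each $w_i\neq o$. For $\eta_i=h_K(w_i)$, the hypothesis says that $\eta_i^{1-p}a_i\geq1$. By Proposition~\ref{facets}, the numbers $\xi_i=V(K)\eta_i^{1-p}/H$ satisfy $\sum\xi_i/(1+\xi_i)\geq1$. Since $\xi/(1+\xi)$ is concave and increasing, their mean is at least $1/d$. This and Chebyshev's sum inequality yield
$$
\Big(\sum\eta_i^p\Big)\Big(\sum\eta_i^{1-p}\Big)\leq(d+1)H\leq d\cdot V(K)\sum\eta_i^{1-p},
$$
and we divide by $\sum\eta_i^{1-p}>0$.
\end{proof}

\begin{prop}
\label{robust}
Let the vectors $w_{ji}$, $1\leq j\leq l$, $0\leq i\leq d_j$, span a linear subspace $L\neq\{o\}$ of $\R^n$. Assume that $\sum_iw_{ji}=o$ for each $j$, and that $d_1+\ldots+d_l<n$. Then $\mu_0=\sum_{j,i}[w_{ji}]$ is not a weak limit of solvable measures concentrated on $L$.
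\end{prop}
\begin{proof}
Suppose that $\mu_m=S_{K_m,p}$ is concentrated on $L$ and tends to $\mu_0$. By John's theorem, there is $\Phi_m\in{\rm GL}(n)$ such that $\Phi_mK_m$ contains a ball of radius $1$ and has diameter at most $2n$. As $o\in\Phi_mK_m$, we may assume that $\Phi_mK_m$ tends to some $K\in\mathcal K_0^n$. Writing $\pi_L$ for the orthogonal projection onto $L$, Lemma~\ref{linear} gives
$$
S_{\Phi_mK_m,p}=A_m\cdot\mu_m\quad\text{for }A_m=|\det\Phi_m|^{1/p}\,\Phi_m^{-T}\pi_L.
$$
In particular, the total masses $\int\|A_mu\|^p\,d\mu_m(u)$ are bounded.

The sequence $\{A_m\}$ is bounded as well. Otherwise a subsequence of $A_m/\|A_m\|$ would tend to a non-zero linear map $A'$ that vanishes on $L^\bot$ and satisfies $\int\|A'u\|^p\,d\mu_0(u)=0$. This is impossible because $\supp\mu_0$ spans $L$.

So we may assume that $A_m$ tends to a linear map $A$, and then $S_{K,p}=A\cdot\mu_0=\sum_{j,i}[Aw_{ji}]$. Applying Corollary~\ref{block} to $Aw_{j0},\ldots,Aw_{jd_j}$ for each $j$, we find
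$$
nV(K)=\int_{S^{n-1}}h_K^p\,dS_{K,p}=\sum_{j,i}h_K(Aw_{ji})^p\leq(d_1+\ldots+d_l)V(K),
$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{supports}]
In view of Theorem~\ref{known}, we may assume that $L=\pos\Sigma$ is a linear subspace of dimension $k$ with $2\leq k\leq n-1$. We have to find both an unsolvable and a solvable measure with support $\Sigma$. Fix a finite measure $\sigma$ with $\supp\sigma=\Sigma$.\\

\noindent{\bf An unsolvable measure.} We construct subspaces $\{o\}=L_0\subset L_1\subset\ldots\subset L_l=L$. If $L_{j-1}\neq L$, then let $\pi$ be the orthogonal projection onto $L\cap L_{j-1}^\bot$. As $\pos\pi(\Sigma)$ is this non-trivial subspace, there exist $u_{j0},\ldots,u_{jd_j}\in\Sigma$ and $\alpha_{ji}>0$ such that the vectors $w_{ji}=\alpha_{ji}\pi u_{ji}$ are non-zero and have sum $o$. Choose them with $d_j\geq1$ minimal. Then, up to a factor, there is no other linear relation among these vectors, for a second one could be used to eliminate a term. Hence they span a $d_j$-dimensional subspace $E_j$, and we set $L_j=L_{j-1}+E_j$.

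In the end, $L$ is the orthogonal sum of $E_1,\ldots,E_l$, and $d_1+\ldots+d_l=k<n$. For $\varepsilon\in(0,1)$, the measure
$$
\mu_\varepsilon=\varepsilon^{(l+1)p}\sigma+\sum_{j,i}[\varepsilon^j\alpha_{ji}u_{ji}]
$$
has support $\Sigma$. Let $T_\varepsilon\in{\rm GL}(n)$ be multiplication by $\varepsilon^{-j}$ on $E_j$, and the identity on $L^\bot$. Since $\alpha_{ji}u_{ji}-w_{ji}\in L_{j-1}$, the vector $T_\varepsilon(\varepsilon^j\alpha_{ji}u_{ji})$ tends to $w_{ji}$ as $\varepsilon\to0$. Together with $\|T_\varepsilon\|=\varepsilon^{-l}$, this shows that $T_\varepsilon\cdot\mu_\varepsilon$ tends weakly to $\sum_{j,i}[w_{ji}]$. By Proposition~\ref{robust} and Lemma~\ref{linear}, the measure $\mu_\varepsilon$ is not solvable if $\varepsilon$ is small.\\

\noindent{\bf A solvable measure.} As $k\geq2$, there is $e\in L\cap S^{n-1}$ with $\sigma(\{-e\})=0$. The set $\Sigma\setminus\{-e\}$ is dense in $\Sigma$, so its positive hull is a dense convex subset of $L$, and hence equals $L$. After adding finitely many point masses on $\Sigma\setminus\{-e\}$ to $\sigma$, we may therefore assume that $\int u\,d\sigma(u)=e$.

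Minkowski's theorem in $L$ provides a convex body $M$ with $S_M=\sigma+\delta_{-e}$. We translate it so that $o$ is in the relative interior of the facet with exterior normal $-e$, and define $K$ by (\ref{wedge}). The integrand in (\ref{fibre}) vanishes on this facet, and is positive almost everywhere on the rest of $\partial M$. Thus $S_{K,p}$ has the same null sets as $\sigma$, and its support is $\Sigma$.
\end{proof}

\section{Properties of the functional $W$}
\label{secW}

From now on, $N=n-1\geq2$, and $h'$ is the right derivative of a convex function $h$. Let $\mathcal C$ be the family of convex functions $h:\R\to[0,\infty)$ with $0\leq h'\leq1$. We say that $h\in\mathcal C$ is a \emph{barrier} for $\lambda\in\mathcal M$ if
\begin{gather}
\label{B1}
\int_\R h^{p-1}\,d\lambda\leq1,\\
\label{B2}
h'(s)^N+\int_{(s,\infty)}h^{p-1}\,d\lambda\geq1\quad\text{for }s>s_\lambda.
\end{gather}
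If $s_\lambda$ is finite, then (\ref{B2}) extends to $s=s_\lambda$ by right continuity. Since $h$ is non-decreasing, (\ref{B1}) alone implies
\begin{equation}
\label{lower}
h(s)^{1-p}\geq\lambda((-\infty,s])\quad\text{for }s\in\R.
\end{equation}

\begin{lemma}
\label{comparison}
Let $h\in\mathcal C$ satisfy (\ref{B1}), let $f$ be non-decreasing with $0\leq f\leq h'$, and let $g=P_{t\lambda}f$ for some $t\geq1$. Then
\begin{equation}
\label{tails}
t\int_{(s,\infty)}g^{p-1}\,d\lambda\geq\int_{(s,\infty)}h^{p-1}\,d\lambda\quad\text{for }s\in\R.
\end{equation}
If $t=1$, then also $c(g)\leq c(h)$.
\end{lemma}
\begin{proof}
The function $g$ is defined because $\int_{-\infty}^0f\leq h(0)$. If the constant $r$ in its definition is $0$, then $g\leq h$, and both claims follow. Otherwise $t\int g^{p-1}\,d\lambda=1$, and hence
\begin{equation}
\label{total}
\int_\R(tg^{p-1}-h^{p-1})\,d\lambda\geq0.
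\end{equation}
The integrand has the sign of the non-decreasing function $D=t^{\frac1{1-p}}h-g$. If $D(s)\geq0$, then it is non-negative on $(s,\infty)$, and (\ref{tails}) holds. If $D(s)<0$, then it is negative on $(-\infty,s]$, and (\ref{tails}) follows from (\ref{total}). Finally, (\ref{total}) shows that $D$ is not negative everywhere. For $t=1$, this means that $g(s)\leq h(s)$ for large $s$.
\end{proof}

We write $d(h'^N)$ for the Lebesgue-Stieltjes measure of $s\mapsto h'(s)^N$.

\begin{prop}
\label{Wmin}
Let $\lambda\in\mathcal M$. Then $W(\lambda)>-\infty$, and $W(\lambda)\leq c(h)$ for every barrier $h$ for $\lambda$. If $W(\lambda)<\infty$, then there is a barrier $h$ for $\lambda$ such that
\begin{equation}
\label{exact}
c(h)=W(\lambda),\qquad h^{1-p}\,d(h'^N)=d\lambda,\qquad \supp d(h'^N)\subset\supp\lambda.
\end{equation}
\end{prop}
\begin{proof}
Let $h$ be a barrier. If $f_j\leq h'$, then $h_j$ is defined, and Lemma~\ref{comparison} and (\ref{B2}) give $c(h_j)\leq c(h)$ and $f_{j+1}\leq h'$. As $f_0=0$, we have $W(\lambda)\leq c(h)$ by induction.

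For the other claims, we may assume that all $h_j$ are defined. Each $f_j$ is right continuous, so $h_j'=f_j$. Starting from $f_0\leq f_1$, and applying Lemma~\ref{comparison} to $h_{j+1}$ and $f_j$, we see inductively that $f_j\leq f_{j+1}$ and $c(h_j)\leq c(h_{j+1})$ for all $j$.

Since $f_1(s)\to1$ as $s\to\infty$, there is $R>\max\{0,s_\lambda\}$ such that $h_1(s)\geq s/2$ for $s\geq R$. By $1-f_2\leq1-f_2^N$ and Fubini's theorem,
$$
\int_R^\infty(1-f_2)\leq\int_{(R,\infty)}s\,h_1(s)^{p-1}\,d\lambda(s)\leq2\int_\R|s|^p\,d\lambda(s)<\infty.
$$
If $r_j\geq0$ is the constant in the definition of $h_j$, then
\begin{equation}
\label{cformula}
c(h_j)=r_j+\int_{-\infty}^0f_j-\int_0^\infty(1-f_j).
\end{equation}
In particular, $W(\lambda)\geq c(h_2)>-\infty$.

Assume now that $W(\lambda)<\infty$, and let $f=\lim f_j$. By (\ref{cformula}) and monotone convergence, $f$ is integrable on $(-\infty,0]$, and $r_j$ tends to some $r\geq0$. Moreover, $h_j$ tends pointwise to $h(s)=r+\int_{-\infty}^sf$, and $c(h)=W(\lambda)$. Fatou's lemma gives (\ref{B1}). For $s>s_\lambda$, the functions $h_j^{p-1}$ are uniformly bounded on $(s,\infty)$ by (\ref{lower}), so (\ref{recursion}) yields
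$$
f(s)^N=1-\int_{(s,\infty)}h^{p-1}\,d\lambda.
$$
Thus $f$ is right continuous and equals $h'$ on $(s_\lambda,\infty)$, and $h$ is a barrier. As $h'=0$ on $(-\infty,s_\lambda)$, the last claim in (\ref{exact}) holds, and the two measures in (\ref{exact}) agree outside $\{s_\lambda\}$.

It remains to compare their masses at $s_\lambda$ when $s_\lambda$ is finite. Here $h(s_\lambda)=r$. If $r=0$, then both masses vanish by (\ref{lower}). If $r>0$, then $h_j\geq r/2$ and $\int h_j^{p-1}\,d\lambda=1$ for large $j$, whence $\int h^{p-1}\,d\lambda=1$. So the jump of $h'^N$ at $s_\lambda$ is $r^{p-1}\lambda(\{s_\lambda\})$, as required.
\end{proof}

\begin{lemma}
\label{scaling}
If $\lambda\in\mathcal M$ and $W(\lambda)<\infty$, then the function $t\mapsto W(t\lambda)$ on $[1,\infty)$ is finite, upper semicontinuous from the right, and lower semicontinuous. In addition, $W(t\lambda)/t\to\infty$ as $t\to\infty$.
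\end{lemma}
\begin{proof}
Suppose that $W(t\lambda)<\infty$, and let $h$ be a barrier for $t\lambda$ with $c(h)=W(t\lambda)$. For $t'>t$, Lemma~\ref{comparison} shows that $P_{t'\lambda}h'$ is a barrier for $t'\lambda$, so $W(t'\lambda)<\infty$. Given $\varepsilon>0$, we have $t'\int(h+\varepsilon)^{p-1}\,d\lambda\leq1$ if $t'$ is close enough to $t$. Then $P_{t'\lambda}h'\leq h+\varepsilon$, and hence $W(t'\lambda)\leq W(t\lambda)+\varepsilon$. This proves the first two claims.

Fix $s_1>\max\{0,s_\lambda\}$ with $\lambda((-\infty,s_1])\geq\lambda(\R)/2$, and let $h$ be any barrier for $t\lambda$. Since $h^{p-1}$ is non-increasing, (\ref{B1}) implies $t\int_{(s_1,\infty)}h^{p-1}\,d\lambda\leq\frac12$. By (\ref{B2}), we have $h'(s_1)\geq\frac12$, and so $h(s)\geq(s-s_1)/2$ for $s\geq s_1$. Using (\ref{B2}) again, we obtain for $R\geq s_1$ that
\begin{equation}
\label{uniform}
0\leq h(R)-R-c(h)=\int_R^\infty(1-h')\leq t\int_{(R,\infty)}(s-R)h(s)^{p-1}\,d\lambda(s)\leq2t\int_{(R,\infty)}s^p\,d\lambda(s).
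\end{equation}
The case $R=s_1$, combined with (\ref{lower}) for $t\lambda$, gives
$$
W(t\lambda)\geq\big(t\lambda(\R)/2\big)^{\frac1{1-p}}-s_1-2t\int_\R|s|^p\,d\lambda(s).
$$
As $\frac1{1-p}>1$, the last claim follows.

For lower semicontinuity, let $t_m\to t$ and $W(t_m\lambda)\to\beta\in\R$, and let $g_m$ be a barrier for $t_m\lambda$ with $c(g_m)=W(t_m\lambda)$. The functions $g_m$ are $1$-Lipschitz, and $g_m(s_1)$ is bounded by (\ref{uniform}). So we may assume that $g_m$ tends locally uniformly to some $g\in\mathcal C$. Letting first $m\to\infty$ and then $R\to\infty$ in (\ref{uniform}), we get $c(g)=\beta$. The function $g$ satisfies (\ref{B1}) for $t\lambda$ by Fatou's lemma. It also satisfies (\ref{B2}): the integrals there converge by (\ref{lower}) and bounded convergence, and $g'(s)\geq\limsup g_m'(s)$ by convexity. Therefore $W(t\lambda)\leq\beta$.
\end{proof}

\section{Proof of Theorem~\ref{circle} and of its consequences}
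\label{seccircle}

We begin by rewriting (\ref{fibre}) in an orthonormal basis $v,e$ of the plane $L$. Let $K\in\mathcal K_0^n$ satisfy $h_K(-e)=0$ and $h_K(e)=1$, and assume that $S_{K,p}$ is concentrated on $L$. The projection of $K$ onto $L$ is
\begin{equation}
\label{Mphi}
M=\{\xi v+ze:\ 0\leq z\leq1,\ -\phi_-(z)\leq\xi\leq\phi_+(z)\},
\end{equation}
where $\phi_\pm$ are continuous and concave, and $\phi_\pm(0)\geq0$. The functions
\begin{equation}
\label{Legendre}
h_\pm(s)=h_M(\pm v+se)=\max_{0\leq z\leq1}\big(\phi_\pm(z)+sz\big)
\end{equation}
belong to $\mathcal C$ and satisfy $c(h_\pm)=\phi_\pm(1)$, and $h_\pm'(s)$ is the largest $z$ at which the maximum is attained.

Let $x_\pm(z)=\pm\phi_\pm(z)v+ze$. For almost all $z$, the normal $\nu_M(x_\pm(z))$ is a positive multiple of $\pm v-\phi_\pm'(z)e$, and $|\langle\nu_M,v\rangle|\,d\HH^1=dz$ along these two arcs. Let $\varrho_\pm$ be the image of the measure $G(x_\pm(z))\,dz$ under $z\mapsto-\phi_\pm'(z)$. Then (\ref{fibre}) says that $S_{K,p}(\{-e\})=0$, and
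\begin{gather}
\label{sides}
d(S_{K,p})_e^\pm=h_\pm^{1-p}\,d\varrho_\pm,\quad\text{where }\varrho_\pm((s,\infty))=\int_{h_\pm'(s)}^1G(x_\pm(z))\,dz,\\
\label{top}
S_{K,p}(\{e\})=\int_{-c(h_-)}^{c(h_+)}G(\xi v+e)\,d\xi.
\end{gather}

\begin{proof}[Proof of Theorem~\ref{circle} if $\mu$ is solvable]
Let $\mu=S_{K,p}$, and let $e=w/\|w\|$ for the vector $w$ of Lemma~\ref{structure}. Then $h_K(-e)=0$, and so $\mu(\{-e\})=0$. Dilating $K$ multiplies $\mu$ by a constant, which can be absorbed into $t$. Thus we may assume that $h_K(e)=1$, and use the notation above. The numbers
$$
\int_\R h_\pm^{p-1}\,d\mu_e^\pm=\int_{\{\pm\langle u,v\rangle>0\}}|\langle u,v\rangle|\,h_K(u)^{p-1}\,d\mu(u)
$$
are positive and finite, and they are equal because $\langle w,v\rangle=0$. We denote their common value by $Z$, and prove (\ref{criterion}) with $t=1/Z$.

Consider the interval $I=\{\xi/z:\ \xi v+ze\in M,\ z>0\}$. For the cone $C$ of Lemma~\ref{structure}, let $\gamma(\xi)=\HH^{n-2}(C\cap(\xi v+e+L^\bot))$, $\xi\in I$. Then
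$$
G(\xi v+ze)=z^{N-1}\gamma(\xi/z)\quad\text{if }\xi v+ze\in M\text{ and }z>0.
$$
By the Brunn-Minkowski inequality, $J=\{\xi\in I:\,\gamma(\xi)\geq NZ\}$ is an interval.

As $h_\pm(-\phi_\pm'(z))$ is non-decreasing in $z$, there is $z_\pm\in[0,1]$ such that this quantity vanishes for $z<z_\pm$ and is positive for $z>z_\pm$. Set $\Gamma_\pm(z)=\gamma(\pm\phi_\pm(z)/z)$ for $z>z_\pm$, and $\Gamma_\pm(z)=0$ otherwise. By (\ref{sides}), the measure $h_\pm^{p-1}\,d\mu_e^\pm$ is the restriction of $\varrho_\pm$ to $\{h_\pm>0\}$. Therefore
\begin{equation}
\label{Gamma}
\int_{(s,\infty)}h_\pm^{p-1}\,d\mu_e^\pm=\int_{h_\pm'(s)}^1\Gamma_\pm(z)z^{N-1}\,dz\quad\text{and}\quad
\int_0^1(\Gamma_\pm(z)-NZ)z^{N-1}\,dz=0.
\end{equation}
The second identity shows that both sets $U_\pm=\{z\in(0,1]:\,\Gamma_\pm(z)\geq NZ\}$ are non-empty. Take any $\zeta_+\in U_+$ and $\zeta_-\in U_-$. The functions $\phi_\pm(z)/z$ are non-increasing, since $\phi_\pm$ are concave and $\phi_\pm(0)\geq0$. Hence
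$$
-\frac{\phi_-(\zeta_-)}{\zeta_-}\leq-\frac{\phi_-(z')}{z'}\leq-\phi_-(1)\leq\phi_+(1)\leq\frac{\phi_+(z)}z\leq\frac{\phi_+(\zeta_+)}{\zeta_+}
$$
for $z'\in[\zeta_-,1]$ and $z\in[\zeta_+,1]$. The two outer terms lie in $J$, and so all six do.

It follows that $U_\pm$ is an interval with right endpoint $1$. In other words, $\Gamma_\pm-NZ$ is negative up to some point, and non-negative afterwards. We deduce from (\ref{Gamma}) that
$$
\int_{(s,\infty)}h_\pm^{p-1}\,d\mu_e^\pm\geq\int_{h_\pm'(s)}^1NZz^{N-1}\,dz=Z\big(1-h_\pm'(s)^N\big),
$$
which means that $h_\pm$ is a barrier for $t\mu_e^\pm$. It also follows that $[-c(h_-),c(h_+)]\subset J$. Proposition~\ref{Wmin} and (\ref{top}) now give
$$
W(t\mu_e^+)+W(t\mu_e^-)\leq c(h_+)+c(h_-)\leq\frac{\mu(\{e\})}{NZ},
$$
and this is (\ref{criterion}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{circle} if (\ref{criterion}) holds]
Let (\ref{criterion}) hold for $e$ and $t_0$, and apply Lemma~\ref{scaling} to $t_0\mu_e^\pm$. By lower semicontinuity and the growth at infinity, there is a largest $t\geq t_0$ satisfying (\ref{criterion}). By upper semicontinuity from the right, equality holds for this $t$. Hence Proposition~\ref{Wmin} provides $h_\pm\in\mathcal C$ such that
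\begin{equation}
\label{closed}
h_\pm^{1-p}\,d(h_\pm'^N)=t\,d\mu_e^\pm\quad\text{and}\quad c(h_+)+c(h_-)=\frac{t\,\mu(\{e\})}N\geq0.
\end{equation}

For $z\in[0,1]$, let $\phi_\pm(z)=\inf_{s\in\R}(h_\pm(s)-sz)$. These functions are concave and upper semicontinuous, with finite values $\phi_\pm(0)\geq0$ and $\phi_\pm(1)=c(h_\pm)$. So they are continuous, and $\phi_++\phi_-\geq0$. Thus (\ref{Mphi}) defines a compact convex set $M$ containing $o$, and (\ref{Legendre}) holds by Legendre duality. If $M$ were a segment, then we would have $h_+(s)=\max\{0,s+c(h_+)\}$, and (\ref{closed}) would force $\mu_e^+=0$. Therefore $M$ is two-dimensional.

Define $K$ by (\ref{wedge}) with $\HH^{n-2}(Q)=N/t$. Then $G(\xi v+ze)=Nz^{N-1}/t$, and so $t\,d\varrho_\pm=d(h_\pm'^N)$. Comparing (\ref{closed}) with (\ref{sides}) and (\ref{top}), we see that $S_{K,p}$ and $\mu$ agree on both open semicircles and at $e$. Both measures are concentrated on $L$ and vanish at $-e$, hence $S_{K,p}=\mu$. Finally, $\supp S_M\subset\supp\mu\cup\{-e\}$ follows from the last claim in (\ref{exact}) and from $S_M(\{e\})=t\,\mu(\{e\})/N$.
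\end{proof}

\begin{proof}[Proof of Corollary~\ref{atom}]
For $\lambda\in\mathcal M$, let $F(s)=\lambda((-\infty,s])/\lambda(\R)$. In the recursion for $t\lambda$, we have $f_1=F^{1/N}$. Thus by Theorem~\ref{circle}, any solvable measure $\tilde\mu\geq\mu$ on $L\cap S^{n-1}$ satisfies the stated conditions for some $e$, and then so does $\mu$.

Conversely, assume that $\mu(\{-e\})=0$ and (\ref{Dini}) holds. Let $\lambda$ be either of $\mu_e^\pm$, and set $f=\min\{1,2F\}^{1/N}$ and $h=P_{t\lambda}f$. As $t\to\infty$, the constant $r$ in the definition of $h$ tends to infinity by (\ref{lower}), and bounded convergence gives
$$
1=t\int_\R h^{p-1}\,d\lambda=(1+o(1))\,t\,r^{p-1}\lambda(\R).
$$
For large $t$, it follows that $t\int_{(-\infty,s]}h^{p-1}\,d\lambda\leq\min\{1,2F(s)\}=h'(s)^N$ for all $s$, so $h$ is a barrier for $t\lambda$. Hence both $W(t\mu_e^\pm)$ are finite for some $t$, and $\mu+\tau\delta_e$ satisfies (\ref{criterion}) if $\tau$ is large.
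\end{proof}

\begin{proof}[Proof of Example~\ref{triangle}]
Let $\mu=\tau\delta_{u_0}+\delta_{u_1}+\delta_{u_2}$. We observe that
\begin{equation}
\label{taustar}
\tau_*=\min_{\theta>0}N(1+\theta)(\theta/2)^{p-1}>1,
\end{equation}
with the minimum attained at $\theta=(1-p)/p$. For $e=u_0$, we have $\mu_e^\pm=(\sqrt3/2)^p\delta_{-1/\sqrt3}$. If $t=2^p\theta^{1-p}/\sqrt3$, then $W(t\mu_e^\pm)=(1+\theta)/\sqrt3$, and (\ref{criterion}) becomes $\tau\geq N(1+\theta)(\theta/2)^{p-1}$. So $\mu$ is solvable for $\tau\geq\tau_*$.

Conversely, let $\mu$ be solvable, and let $e$, $M$ and $K$ be as in (\ref{wedge}). Then $M=\{x\in T:\,\langle x,e\rangle\geq0\}$, where $T$ is the regular triangle given by $\langle x,u_i\rangle\leq\eta_i=h_K(u_i)$, and each $\eta_i>0$. Let $\ell_i$ be the value of $\langle\cdot,e\rangle$ at the vertex of $T$ opposite to the side with normal $u_i$. The barycentric coordinates of $o$ are proportional to the $\eta_i$, so $\sum\eta_i\ell_i=0$. By (\ref{fibre}), up to a common factor, $S_i=S_K(\{u_i\})$ is the mean of $N\max\{0,\langle\cdot,e\rangle\}^{N-1}$ over the corresponding side of $T$.

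All three means are positive. So for a suitable ordering $i,j,l$ of the indices, we have $\ell_j,\ell_l>0$ and $\ell_i=-z<0$. With $\theta=2\sqrt{\eta_j\eta_l}/\eta_i$, the relation $\eta_iz=\eta_j\ell_j+\eta_l\ell_l$ gives $z\geq\theta\sqrt{\ell_j\ell_l}$. Omitting the common factor, we compute
$$
S_i=\sum_{m=0}^{N-1}\ell_j^m\ell_l^{N-1-m}\geq N(\ell_j\ell_l)^{\frac{N-1}2},\qquad S_j=\frac{\ell_l^N}{\ell_l+z},\qquad S_l=\frac{\ell_j^N}{\ell_j+z}.
$$
By the Cauchy-Schwarz inequality, $S_i/\sqrt{S_jS_l}\geq N\sqrt{(1+z/\ell_j)(1+z/\ell_l)}\geq N(1+\theta)$. In turn, (\ref{taustar}) yields
$$
\frac{\mu(\{u_i\})}{\sqrt{\mu(\{u_j\})\mu(\{u_l\})}}=\left(\frac\theta2\right)^{p-1}\frac{S_i}{\sqrt{S_jS_l}}\geq\tau_*>1.
$$
Since $\tau\geq1$, this forces $i=0$ and $\tau\geq\tau_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} K. Ball, Logarithmically concave functions and sections of convex sets in $\R^n$, Studia Math. 88 (1988), 69--84.

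\bibitem{BBCY} G. Bianchi, K.J. B\"or\"oczky, A. Colesanti, D. Yang, The $L_p$-Minkowski problem for $-n<p<1$, Adv. Math. 341 (2019), 493--535.

\bibitem{BoH} K.J. B\"or\"oczky, P. Heged\H{u}s, The cone volume measure of antipodal points, arXiv:1410.1066.

\bibitem{BoS} K.J. B\"or\"oczky, C. Saroglou, Uniqueness when the $L_p$ curvature is close to be a constant for $p\in[0,1)$, arXiv:2308.03367.

\bibitem{BoT} K.J. B\"or\"oczky, H.T. Trinh, The planar $L_p$-Minkowski problem for $0<p<1$, Adv. in Appl. Math. 87 (2017), 58--81.

\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas, B.-H. Vritsiou, Geometry of isotropic convex bodies, Amer. Math. Soc., 2014.

\bibitem{CLZ} S. Chen, Q.-R. Li, G. Zhu, On the $L_p$ Monge-Amp\`ere equation, J. Differential Equations 263 (2017), 4997--5011.

\bibitem{LUT} E. Lutwak, The Brunn-Minkowski-Firey theory I: Mixed volumes and the Minkowski problem, J. Differential Geom. 38 (1993), 131--150.

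\bibitem{Sar} C. Saroglou, A non-existence result for the $L_p$-Minkowski problem, arXiv:2109.06545.

\bibitem{SCH} R. Schneider, Convex bodies: the Brunn-Minkowski theory, second edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
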